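\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
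\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{$G$-constellations and maximal models of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

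\begin{abstract}
Let $G$ be a finite subgroup of $\GL(n,\bC)$ and let $Y_\theta$ be the birational component of the moduli space of $\theta$-semistable $G$-constellations. Suppose that $n\le 3$ or that $G$ is abelian. We show that a set of exceptional divisors over $\bC^n/G$ is the set extracted by some $Y_\theta$, with a universal family which is fully faithful away from codimension two, if and only if all its members have non-positive discrepancy. For $n=2$, every normal surface dominated by the maximal resolution is an entire moduli scheme of semistable $G$-constellations. Examples show that the first statement fails for non-abelian groups in every dimension $n\ge4$, and that for $n=3$ one can prescribe the divisors but not the model.

{\em MSC 2020}: 14D20; 14E16; 14E30
\end{abstract}

\section{Introduction}
A finite group $G\subset\GL(n,\bC)$ and a stability parameter $\theta$ determine a moduli space $\cM_\theta$ of stable $G$-constellations, and varying $\theta$ produces birational models of $X=\bC^n/G$. For $G\subset \SL(3,\bC)$, all projective crepant resolutions arise in this way, by Craw and Ishii \cite{CI} in the abelian case and by Yamagishi \cite{Y} in general. For some cyclic subgroups of $\GL(3,\bC)$, see \cite{Ke}, \cite{J1} and \cite{J2}.

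Let $B$ be the boundary divisor on $X$ such that $K_X+B$ pulls back to $K_{\bC^n}$. For $n=2$, Ishii \cite{I} conjectured that the spaces $\cM_\theta$ with $\theta$ generic are exactly the resolutions dominated by the maximal resolution of $(X,B)$. These are the resolutions whose exceptional curves have non-positive discrepancy. He proved this for abelian groups and for small groups, and Capellan \cite{Cap} treated the dihedral reflection groups. Nimura \cite{N} has recently deduced the whole conjecture from \cite{Y}. He also shows that a normal surface dominated by the maximal resolution is the normalization of the birational component $Y_\theta$ of the moduli space $\Mbar_\theta$ of semistable $G$-constellations, for some $\theta$.

In this paper we extend Ishii's theorem to higher dimensions and find the limits of such an extension. The role of the maximal resolution is played by Kawamata's maximal $\bQ$-factorial terminalizations \cite{Ka1,Ka2}, which we call {\it maximal models}. Two things change when $n\geq3$. First, a model is no longer determined by its exceptional divisors. Second, $Y_\theta$ may contain divisors of positive discrepancy, as the $G$-Hilbert scheme of $\frac12(1,1,1)$ does. We therefore keep track of the derived category, which motivated the conjecture. We call $\theta$ {\it admissible} if $Y_\theta$ is normal and if, away from a subset of codimension two, it is a smooth open part of $\cM_\theta$ whose universal family defines a fully faithful functor (Definition \ref{def:adm}). For $n=2$, every generic parameter is admissible by \cite[Theorem 2.5]{I}.

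\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:A}
Let $G\subset\GL(n,\bC)$ be a finite subgroup, and suppose that $n\le3$ or that $G$ is abelian. A set $\fE$ of exceptional prime divisors over $X$ is the set of exceptional divisors of $Y_\theta$ for some admissible $\theta$ if and only if every member of $\fE$ has non-positive discrepancy for $(X,B)$. In this case $Y_\theta$ can be chosen $\bQ$-factorial. In particular, some maximal model is isomorphic to some $Y_\theta$.
\end{theorem}

For example, for every abelian $G\subset\SL(n,\bC)$, some crepant $\bQ$-factorial terminalization of $X$ is of the form $Y_\theta$. For surfaces, our method removes both the normalization and the passage to a component from Nimura's theorem.

\begin{theorem}[=Theorem \ref{thm:surface}]\label{thm:B}
Let $G\subset\GL(2,\bC)$ be finite and let $Y\to X$ be a projective birational morphism from a normal surface. Then $Y\cong\Mbar_\theta$ as schemes for some $\theta$ if and only if $Y$ is dominated by the maximal resolution. If such a $Y$ is smooth, $\theta$ can be chosen generic.
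\end{theorem}

In Theorem \ref{thm:A}, ``some maximal model'' cannot be replaced by ``every maximal model'', and the assumption on $n$ and $G$ cannot be omitted.

\begin{theorem}[=Propositions \ref{prop:three} and \ref{prop:four}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item[(1)] There is a small abelian subgroup of $\GL(3,\bC)$ with a maximal model which is not the normalization of any $Y_\theta$.
\item[(2)] For each $n\ge4$ there are a subgroup of $\SL(n,\bC)$ of order $72$ and a crepant divisor $E$ such that, for every $\theta$, the set of exceptional divisors of the normalization of $Y_\theta$ differs from $\{E\}$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:A}, we extract the members of $\fE$ one at a time, in an order for which the log canonical divisor never increases (\S\ref{sec:max}). In \S\ref{sec:diag} we give a condition in codimension one which makes the diagonal a direct summand of the Koszul complex of a family of $G$-constellations. The same computation yields the ``only if'' part (\S\ref{sec:onlyif}). In \S\ref{sec:iter} we show how to remove the other summand by a vanishing of local cohomology, and how to perturb $\theta$ at each step. It remains to extend the family across each new divisor. This is done by rounding for abelian groups (\S\ref{sec:abelian}) and by maximizing a second Chern character for $n\le3$ (\S\ref{sec:three}). Theorem \ref{thm:C} is proved in \S\ref{sec:counter}.

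Several of these ideas have antecedents. Successive perturbation of $\theta$ is used in \cite{IIN} and \cite{I}. Our families are those studied by Logvinenko \cite{Lo}, and the rounding in \S\ref{sec:abelian} is a form of Jung's round down functions \cite{J1,J2}. The dimension count on the product follows \cite{BKR}, and the condition in \S\ref{sec:diag} is related to the use of the total space of the canonical bundle in \cite{I,N}. Langer \cite{La} considers extensions of reflexive sheaves across exceptional curves which optimize a numerical invariant. Kawamata \cite{Ka1,Ka2} constructs derived embeddings for terminalizations of $X$ when $n=3$ or $G$ is abelian.

\section{$G$-constellations on $\bC^n$}
Let $V=\bC^n$ with $n\ge2$, let $G\subset\GL(V)$ be finite and put $A=\bC[V]\rtimes G$. We identify $G$-equivariant sheaves on $V$ with left $A$-modules. A {\it $G$-constellation} is an $A$-module isomorphic to $\bC[G]$ as a representation of $G$. Put
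\[
\Theta=\{\theta\in\Hom(R(G),\bQ)\mid\theta(\bC[G])=0\},
\]
where $R(G)$ is the representation ring. A finite-dimensional $A$-module $M\neq0$ is {\it $\theta$-semistable} (resp.\ {\it $\theta$-stable}) if $\theta(M)=0$ and $\theta(S)\ge0$ (resp.\ $>0$) for all submodules $0\ne S\subsetneq M$. The semistable modules form an abelian category, closed under extensions, whose simple objects are the stable modules.

Let $\Rep(A)$ be the affine scheme of $A$-module structures on $\bC[G]$ extending the action of $G$. By \cite{Ki}, its GIT quotient $\Mbar_\theta$ by $\Aut_G(\bC[G])$ parametrizes semistable $G$-constellations, two being identified when they have the same stable factors. The open subscheme $\cM_\theta$ of stable ones carries a universal family. The parameter is {\it generic} if $\cM_\theta=\Mbar_\theta$.

Free orbits are simple modules, hence stable for all $\theta$. The reduced closure $Y_\theta\subset\Mbar_\theta$ of their locus is the {\it birational component}. It is projective and birational over $X$. All morphisms between varieties birational to $X$ are understood to be over $X$.

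\begin{definition}\label{def:adm}
A parameter $\theta$ is {\it admissible} if $Y_\theta$ is normal and has a smooth open subset $U$, with complement of codimension at least two, such that $U$ is an open subscheme of $\cM_\theta$ and the universal family defines a fully faithful functor $D^b_{\rm cpt}(\coh U)\to D^b(\coh^GV)$. Here the subscript denotes complexes with proper support.
\end{definition}

\section{Maximal models}\label{sec:max}
A {\it model} is a normal variety with a projective birational morphism to $X$. The pair $(X,B)$ is $\bQ$-factorial and KLT, so only finitely many exceptional divisors $E$ over $X$ have discrepancy $a(E;X,B)\le0$; see \cite{KM}. A {\it maximal model} is a $\bQ$-factorial model whose exceptional divisors are exactly these. It is terminal, and for $n=2$ it is the maximal resolution.

An abelian group will always be diagonalized. Then $X$ is the toric variety of the positive orthant in a lattice containing $\bZ^n$. The exceptional divisors of non-positive discrepancy are toric. They correspond to the primitive vectors of the orthant, off the axes, whose coordinates have sum at most $1$.

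\begin{lemma}\label{lem:tower}
Let $\fE$ be a set of exceptional divisors of non-positive discrepancy. There are $\bQ$-factorial models $Y_0=X,Y_1,\dots,Y_k$ and morphisms $g_i:Y_i\to Y_{i-1}$ with the following properties. The exceptional locus of $g_i$ is a prime divisor $E_i$, the divisor $-E_i$ is $g_i$-ample, $\fE=\{E_1,\dots,E_k\}$, and
\begin{equation}\label{eq:nef}
K_{Y_i}+B_i=g_i^*(K_{Y_{i-1}}+B_{i-1})-b_iE_i,\qquad b_i\ge0,
\end{equation}
where $B_i$ is the strict transform of $B$. If $G$ is abelian, each $g_i$ is a star subdivision.
\end{lemma}
\begin{proof}
Suppose that $(Y',B')$ is $\bQ$-factorial and KLT, and that $b(F):=-a(F;Y',B')\ge0$ for every $F\in\fE$ not yet extracted. Choose an effective Cartier divisor $D$ on $Y'$ containing the centres of these $F$. Among them, let $E$ minimize $b(F)/\ord_F(D)$.

By \cite[Corollary 1.4.3]{BCHM}, a divisor of non-positive discrepancy over a KLT pair is the only exceptional divisor of a projective birational morphism from a $\bQ$-factorial variety. Let $g:Y\to Y'$ be this morphism for $E$; in the toric case take the star subdivision. As $Y'$ is $\bQ$-factorial, $E$ is the whole exceptional locus and $-E$ is $g$-ample. The equality \eqref{eq:nef} holds, so the new pair $(Y,g_*^{-1}B')$ is KLT. Since $g^*D\ge\ord_E(D)E$, each remaining $F$ satisfies
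\[
-a(F;Y,g_*^{-1}B')=b(F)-b(E)\ord_F(E)\ge b(F)-b(E)\frac{\ord_F(D)}{\ord_E(D)}\ge0.
\]
Thus the process can be continued.
\end{proof}

\section{Families and the diagonal}\label{sec:diag}
The algebra $A\otimes_{\bC[X]}\bC(X)=\bC(V)\rtimes G$ is a matrix algebra of size $|G|$ over $\bC(X)$. Let $W$ be its simple right module. Let $\cY$ be a smooth separated Deligne--Mumford stack with trivial generic stabilizer, whose coarse space is an open subset of a model.

\begin{definition}
A {\it lattice} on $\cY$ is a vector bundle $\cR$ with generic fibre $W$ which is preserved by the right action of $A$.
\end{definition}

Equivalently, $\cR^\vee$ is a family of $G$-constellations which is generically the family of free orbits. The {\it standard lattice} on $[V/G]$ is the sheaf given by the left module $A$, with its right action.

For a sheaf $\cF$ of right $A$-modules and a sheaf $\cG$ of left $A$-modules, let
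\[
\Kos(\cF,\cG)=\bigl(\textstyle\bigwedge^\bullet V^*\otimes(\cF\boxtimes\cG)\bigr)^G
\]
be the invariant part of the Koszul complex of the operators $x\boxtimes1-1\boxtimes x$, $x\in V^*$, placed in degrees $[-n,0]$. The complex $P=\Kos(A,A)$ resolves $A$ by finitely generated projective bimodules, and $\Kos(\cF,\cG)=\cF\otimes_AP\otimes_A\cG$. We always compute $\Lotimes_A$ by means of $P$.

The functor $\Phi(T)=R\Gamma(\cR^\vee\otimes T)$ has the left adjoint $\Psi_\cR(F)=\cR\Lotimes_AF$. The counit is induced by the evaluation map
\[
\epsilon:\Kos(\cR,\cR^\vee)\to\delta_*\cO_\cY,
\]
where $\delta$ denotes the diagonal. The derived dual of $\delta_*\cO_\cY$ is $\delta_*\omega_\cY^{-1}[-n]$, and Koszul complexes are self-dual. Dualizing $\epsilon$, exchanging the factors and twisting by $\omega_\cY[n]$, we therefore obtain
\[
\epsilon^*:\delta_*\cO_\cY\to\Kos(\cR\otimes\omega_\cY\otimes\det V,\ \cR^\vee).
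\]
A rational $n$-form $\alpha$ on $X$ and a vector $\xi\in\det V$ contract to a function $\langle\alpha,\xi\rangle\in\bC(V)$. This defines an $A$-linear rational homomorphism
\[
\phi:\cR\otimes\omega_\cY\otimes\det V\dashrightarrow\cR,\qquad w\otimes\alpha\otimes\xi\mapsto w\,\langle\alpha,\xi\rangle .
\]

For the standard lattice, $\epsilon$ is the resolution $P\to A$. Moreover, after trivializing $\omega_V\otimes\det V$, the map $\phi$ is $a\mapsto u^{-1}au$ for a semi-invariant $u=\langle\alpha,\xi\rangle$, so it is an isomorphism. Hence $\epsilon\circ\phi\circ\epsilon^*$ is a unit of $\bC[X]$, that is, a constant $\kappa\ne0$. An arbitrary lattice agrees with the standard one over a dense open subset $X^\circ\subset X$. Consequently,
\begin{equation}\label{eq:generic}
\text{over $X^\circ\times X^\circ$, $\epsilon$ is a quasi-isomorphism and }\epsilon\circ\phi\circ\epsilon^*=\kappa .
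\end{equation}

\begin{lemma}\label{lem:split}
If $\phi$ is regular, then $\epsilon$ has a right inverse in $D^b(\coh(\cY\times\cY))$, and each fibre of $\cR$ contains every irreducible representation of the stabilizer group.
\end{lemma}
\begin{proof}
The endomorphism $\epsilon\circ\phi\circ\epsilon^*$ of the sheaf $\delta_*\cO_\cY$ is now defined everywhere. It is determined by its restriction to $X^\circ\times X^\circ$, so it equals $\kappa$. In particular $\cR\boxtimes\cR^\vee\to\delta_*\cO_\cY$ is surjective. The second assertion follows, because the fibre of $\delta_*\cO_\cY$ at $(y,y)$ is the regular bimodule of the stabilizer of $y$.
\end{proof}

\section{The ``only if'' part}\label{sec:onlyif}
This direction needs no assumption on $n$ or $G$.

\begin{proposition}\label{prop:onlyif}
If $\theta$ is admissible, then $a(E;X,B)\le0$ for every exceptional divisor $E$ of $Y_\theta$.
\end{proposition}
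\begin{proof}
Let $\cR^\vee$ be the universal family on the open set $U$ of Definition \ref{def:adm}. Full faithfulness, applied to pairs of skyscraper sheaves, shows that all derived fibres of the cone of $\epsilon$ vanish. Thus $\epsilon$ and $\epsilon^*$ are quasi-isomorphisms. The inverse of $H^0(\epsilon^*)$ gives a regular pairing
\[
(\cR\otimes\omega_U\otimes\det V)\otimes\cR^\vee\to\cO_U,
\]
which is generically $\kappa^{-1}\epsilon\circ\phi$ by \eqref{eq:generic}. Hence $\phi$ is regular.

Let $\alpha$ generate $\omega_U$ at the generic point of $E$ and put $u=\alpha/(dx_1\wedge\dots\wedge dx_n)$. Then $u$ preserves the stalk of $\cR$ at that point. So the function $u^{|G|}\in\bC(X)$ has non-negative order along $E$. This order is $-|G|\,a(E;X,B)$.
\end{proof}

\section{Iterated construction}\label{sec:iter}
Until the end of \S\ref{sec:three}, we assume that $n\le3$ or that $G$ is abelian. We consider the sequence of pairs
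\begin{equation}\label{eq:seq}
(Y_k,0)\to(Y_k,B_k)\to\dots\to(Y_1,B_1)\to(X,B)
\end{equation}
given by Lemma \ref{lem:tower}. Let $(Y,\Delta)$ be one of them.

A KLT pair with coefficients of the form $1-1/m$ is an orbifold in codimension two \cite[\S2]{GT}. So there are a finite set $Z\subset Y$ and a stack $\cY$ as in \S\ref{sec:diag}, with coarse space $\pi:\cY\to U=Y\setminus Z$, such that $K_\cY=\pi^*(K_Y+\Delta)$. If $n=2$, or in the toric construction of \S\ref{sec:abelian}, we take $Z=\emptyset$. Otherwise $n=3$ and we allow $Z$ to be enlarged, so that a given reflexive sheaf on $\cY$ becomes locally free.

\subsection{Good lattices}
For a lattice $\cR$ on $\cY$, let $\cA$ be the reflexive extension to $Y$ of $\pi_*(\cR^\vee\otimes\cR)$. It is a coherent sheaf of subalgebras of $\bC(V)\rtimes G$ containing $A$. It has depth at least $n-1$ at every closed point, since it is Cohen--Macaulay on $U$ and $Z$ is empty unless $n=3$.

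An {\it $\cA$-module} will mean a coherent left module with finite support, regarded also as a finite-dimensional $A$-module. Simple $\cA$-modules have dimension at most $|G|$, because $\cA$ satisfies the polynomial identities of matrices of that size. Put
\[
\Psi_\cA(F)=\cA\Lotimes_AF,\qquad\cK=\Kos(\cA,\cA).
\]
The terms of $\cK$ are direct summands of finite sums of the bimodule $\cA\boxtimes\cA$.

\begin{definition}
The lattice $\cR$ is {\it good} if the following hold.
\begin{enumerate}
\item[(G1)] The homomorphism $\phi$ is regular.
\item[(G2)] The multiplication $\mu:\cK\to\delta_*\cA$ is a quasi-isomorphism on $Y\times Y$.
\item[(G3)] There is $\theta\in\Theta$ such that every simple $\cA$-module is a $\theta$-stable $A$-module.
\end{enumerate}
\end{definition}

The standard lattice is good, with $\cA=A$ and $\theta=0$.

\begin{lemma}\label{lem:subcat}
Assume {\rm(G2)}. Then $\Psi_\cA(M)\cong M$ for every $\cA$-module $M$, and the $\cA$-modules form a full subcategory of the $A$-modules which is closed under extensions. If {\rm(G3)} also holds, the $\cA$-modules are exactly the $\theta$-semistable modules all of whose stable factors are $\cA$-modules. In particular, an $A$-submodule $S$ of an $\cA$-module with $\theta(S)=0$ is an $\cA$-submodule.
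\end{lemma}
\begin{proof}
For affine open sets $U_1,U_2\subset Y$, (G2) says that $\cA(U_1)\Lotimes_A\cA(U_2)=\cA(U_1\cap U_2)$. Choose $U_2$ containing the support of $M$ and tensor with $M$ over $\cA(U_2)$. This gives $\Psi_\cA(M)\cong M$. By adjunction, $\Ext^i_A(M,M')=\Ext^i_\cA(M,M')$ for all $i$. The remaining assertions follow from the Jordan--H\"older theorem for semistable modules.
\end{proof}

\begin{proposition}\label{prop:moduli}
If $\cR$ is good, then $Y\cong Y_\theta$. If moreover $\Delta=0$, then $\theta$ is admissible.
\end{proposition}
\begin{proof}
Let $Y^\circ\subset Y$ be a non-empty affine open set, put $\Lambda=\cA(Y^\circ)$, and define $\Rep(\Lambda)$ as for $A$. By Lemma \ref{lem:subcat}, the restriction map $\Rep(\Lambda)\to\Rep(A)$ is injective on closed points. Consider a deformation of a $\Lambda$-module $M$, as an $A$-module, over an Artin local ring. It is an iterated extension of copies of $M$. Hence it has a unique compatible action of $\Lambda$, and this action commutes with the base ring by fullness. So the restriction map is \'etale, and therefore an open immersion.

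By the same lemma, its image consists of semistable points and is a union of fibres of the quotient map. Thus $\Rep(\Lambda)/\!/\Aut_G(\bC[G])$ is an affine open subscheme of $\Mbar_\theta$. Its coordinate ring is generated by the traces of the elements of $\Lambda$ \cite{P}.

This chart contains the general free orbit, on which the trace is the reduced trace of $\bC(V)\rtimes G$. Hence the coordinate ring of its intersection with $Y_\theta$ is the subring of $\bC(X)$ generated by the reduced traces of $\Lambda$. These lie in $\cO(Y^\circ)$ by normality, and $\tr(s)=|G|s$ for $s\in\cO(Y^\circ)$. So the subring is $\cO(Y^\circ)$. It follows that $Y\dashrightarrow Y_\theta$ is an open immersion. It is an isomorphism because $Y$ is proper over $X$.

If $\Delta=0$, then $\pi$ is an isomorphism over an open set $U_0$ whose complement in $Y$ has codimension at least two, and $\cA=\sEnd(\cR^\vee)$ on $U_0$. For $Y^\circ\subset U_0$, Morita equivalence shows that the above chart is $Y^\circ$ itself and parametrizes the fibres of $\cR^\vee$. These are simple $\cA$-modules, so $U_0$ is open in $\cM_\theta$. Finally, (G2) says that $\epsilon$ is a quasi-isomorphism on $U_0\times U_0$, so $\Phi$ is fully faithful.
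\end{proof}

Stability parameters will come from the following observation.

\begin{lemma}\label{lem:numerical}
The following additive functions of a finite-dimensional $A$-module $F$ depend only on its class in $R(G)$:
\begin{enumerate}
\item[(1)] $\chi(Y,\Psi_\cA(F)\otimes L)$, for a line bundle $L$ on $Y$;
\item[(2)] $\chi(\cY,\Psi_\cR(F)\Lotimes\cP)$, for a perfect complex $\cP$, when $Z=\emptyset$;
\item[(3)] $\int_\cH\ch(\Psi_\cR(F)|_\cH)\,e^{D}$, for a smooth closed substack $\cH\subset\cY$ which is proper over $X$ and a $\bQ$-divisor $D$.
\end{enumerate}
In {\rm(3)}, the Chern character is taken in rational cohomology with compact supports.
\end{lemma}
\begin{proof}
Multiplying the action of $V^*$ on $F$ by $t\in\bC$ gives a flat family $F_t$, where $F_0$ depends only on the class of $F$. The corresponding complexes have terms flat over the $t$-line, and the support of their cohomology is proper over it. So the numbers do not depend on $t$.
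\end{proof}

\subsection{The inductive step}
Let $g:(Y,\Delta)\to(Y',\Delta')$ be an arrow in \eqref{eq:seq}. Let $E$ be its exceptional locus, which is empty for the arrow on the left. Primes denote objects on $Y'$. In this subsection $\cR'$ is a good lattice, and $\cR$ is a lattice such that
\begin{equation}\label{eq:step}
\text{(G1) holds for $\cR$, and }\cA'\subset g_*\cA .
\end{equation}
If $E\neq\emptyset$, it suffices for this that $\cR$ is a vector bundle which agrees with $\cR'$ off $E$, and that
\begin{equation}\label{eq:H1}
H^1_E(\sHom(\cR\otimes\cN,\cR))=0\qquad\text{for }\cN=\cO_\cY\text{ and }\cN=\omega_\cY
\end{equation}
over each member of an affine open cover of $Y'$. Indeed, $\phi$ and the sections of $\cA'$ then extend across $E$.

\begin{lemma}\label{lem:support}
The complex $\cK$ is supported on $Y\times_{Y'}Y$. On $U\times U$, the map $\mu$ is the projection for a decomposition $\cK\cong\delta_*\cA\oplus\cQ$ in the derived category of bimodules, where $\cQ$ is supported on $E\times_{Y'}E$.
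\end{lemma}
\begin{proof}
Away from the diagonal of $Y'$, the complex $\cK'$ is an exact bounded complex of locally projective bimodules, so it is locally contractible. Both $\cK$ and $\Kos(\cR,\cR^\vee)$ are obtained from it by tensoring over $\cA'$ on the two sides. Hence they are supported over $Y\times_{Y'}Y$.

By Lemma \ref{lem:split}, $\Kos(\cR,\cR^\vee)\cong\delta_*\cO_\cY\oplus\cQ^\circ$, and $\cQ^\circ$ has Tor-amplitude in $[-n,0]$. Outside $E\times_{Y'}E$, its support lies over a proper closed subset of the diagonal by \eqref{eq:generic}, and so has codimension greater than $n$. Since $\cY\times\cY$ is smooth, the acyclicity lemma shows that $\cQ^\circ$ vanishes there. Now apply the exact functor $(\pi\times\pi)_*((\cR^\vee\boxtimes\cR)\otimes-)$, which sends $\epsilon$ to $\mu$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\Sigma$ be a closed subset of an open set $O\subset Y\times Y$. If $H^q_\Sigma(O,\cA\boxtimes\cA)=0$ for $q\le n$, then $\cK|_O$ has no non-zero direct summand supported on $\Sigma$.
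\end{lemma}
\begin{proof}
Let $\cQ$ be such a summand. Taking homomorphisms of bimodules on $O$, we see that $\Hom(\cK,\cQ)=H^0_\Sigma(O,R\sHom(\cK,\cQ))$ is a direct summand of $H^0_\Sigma(O,\sHom^\bullet(\cK,\cK))$. The last complex lies in degrees $\ge-n$, and its terms are summands of sums of $\cA\boxtimes\cA$. So this group vanishes, and the projection $\cK\to\cQ$ is zero.
\end{proof}

\begin{lemma}\label{lem:G2}
Suppose that $E=\emptyset$, or that $n\le3$ and $H^1_E(\cY,\sEnd\,\cR)=0$. Then {\rm(G2)} holds.
\end{lemma}
\begin{proof}
If $E\ne\emptyset$, we have $H^q_E(U,\cA)=0$ for $q\le1$. The K\"unneth formula then gives $H^q_{E\times E}(U\times U,\cA\boxtimes\cA)=0$ for $q\le3$. In both cases, Lemmas \ref{lem:support} and \ref{lem:vanish} show that $\mu$ is a quasi-isomorphism on $U\times U$.

It remains to treat $Z$, so let $n=3$. By reflexivity, $H^q_Z(Y,\cA)=0$ for $q\le1$. On $U\times Y$, the support of $\cK$ lies in the disjoint union of the closed sets $\delta(U)$ and $(E\cap U)\times Z$. The summand supported on the second set vanishes, again by the K\"unneth formula and Lemma \ref{lem:vanish}. The same holds on $Y\times U$.

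Thus in the triangle $\cC\to\cK\to\delta_*\cA$, the complex $\cC$ is supported on the finite set $Z\times Z$. It has no cohomology in positive degrees, as $H^0(\mu)$ is surjective. Since $H^q_{Z\times Z}(\cA\boxtimes\cA)=0$ for $q\le3$, we have $H^q_{Z\times Z}(\cK)=0$ for $q\le0$. Hence $H^q_{Z\times Z}(\cC)=0$ for $q\le0$, and $\cC=0$.
\end{proof}

\begin{lemma}\label{lem:G3}
Assume {\rm(G2)}. Let $\lambda\in\Hom(R(G),\bQ)$ vanish on all $\cA$-modules. Suppose that for each simple $\cA$-module $M$ and each $\cA'$-submodule $0\ne S\subsetneq M$ we have $\lambda(S)\ge0$, and that $\Psi_\cA(S)$ has finite support if $\lambda(S)=0$. Then {\rm(G3)} holds.
\end{lemma}
\begin{proof}
Put $\eta(F)=\chi(Y,\Psi_\cA(F))-\dim F$. This is a function on $R(G)$ which vanishes on $\cA$-modules. Let $S\subset M$ be as in the statement, with $\lambda(S)=0$. We claim that $\eta(S)>0$.

In the triangle $\Psi_\cA(S)\to M\to\Psi_\cA(M/S)$, all three objects have finite support. The last one is a complex of length $n$ whose terms have depth at least $n-1$, so its homology $H_i$ vanishes for $i\ge2$. Therefore $\Psi_\cA(S)$ is a module. It surjects onto the simple module $M$, and hence $\eta(S)\ge\dim M-\dim S>0$.

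Now let $S$ be any non-zero proper $A$-submodule of $M$. By Lemma \ref{lem:subcat} for $\cA'$, we have $\theta'(S)\ge0$, and $S$ is an $\cA'$-submodule if equality holds. So $(\theta'(S),\lambda(S),\eta(S))$ is lexicographically positive. Only finitely many classes of $S$ occur, since $\dim S<|G|$. Thus every $M$ is stable for $\theta=m^2\theta'+m\lambda+\eta$ with $m\gg0$. This $\theta$ lies in $\Theta$ because a general free orbit is an $\cA$-module.
\end{proof}

For an $\cA'$-module $S$ supported at $y'$, the complex $\Psi_{\cA'}(S)\cong S$ is locally contractible away from $y'$. Hence
\begin{equation}\label{eq:fibre}
\Psi_\cA(S)\text{ and }\Psi_\cR(S)\text{ are supported on }g^{-1}(y').
\end{equation}

\begin{corollary}\label{cor:drop}
If $(Y_k,B_k)$ has a good lattice, so does $(Y_k,0)$.
\end{corollary}
\begin{proof}
Let $\cR$ be the reflexive sheaf on $\cY$ which equals $\pi'_*\cR'$ in codimension one. We may assume it is locally free: for abelian $G$ it is a sum of reflexive sheaves of rank one, and otherwise $n\le3$. Condition \eqref{eq:step} can be checked in codimension one, where it follows from $\pi'^*\omega_Y\subset\omega_{\cY'}$. Lemma \ref{lem:G2} gives (G2). By \eqref{eq:fibre}, Lemma \ref{lem:G3} applies with $\lambda=0$.
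\end{proof}

\section{Abelian groups}\label{sec:abelian}
\begin{proposition}\label{prop:abelian}
Suppose $G$ is abelian and let $g:Y\to Y'$ be one of the star subdivisions in Lemma \ref{lem:tower}. If $\cY'$ has a good lattice $\cR'$, then $\cY$ has a good lattice.
\end{proposition}

We first describe $g$ in coordinates. The stack $\cY'$ is covered by toric charts $[\bC^n/\Gamma]$ with $\Gamma$ diagonal. Let $\cC\subset\cY'$ be the centre of $E$. On a chart meeting $\cC$, we number the coordinates so that $\cC=\{x_1=\dots=x_c=0\}$, where $c\ge2$. The primitive vector of $E$ is
\[
\tfrac1r(a_1,\dots,a_c,0,\dots,0),\qquad a_i>0,\quad\gcd(r,a_1,\dots,a_c)=1.
\]
It generates a subgroup $\mu_r\subset\Gamma$, and \eqref{eq:nef} says that $\sum a_i\le r$. The numbers $c$, $r$ and $a_i$ do not depend on the chart. Put $a_i=0$ for $i>c$.

Over this chart, $\cY$ is the quotient of $(\bC^c\setminus0)\times\bC^{n-c}\times\bC$ by a diagonalizable group. The Cox coordinates $y_1,\dots,y_n,t$ satisfy $x_i=y_it^{a_i/r}$, and $E=\{t=0\}$. On the character group there is a homomorphism $\wt$ to $\bZ$ with $\wt(y_i)=a_i$ and $\wt(t)=-r$. The character group modulo $\deg t$ is $\Gamma^\vee$. So every character of $\Gamma$ has a unique lift $\chi$ with $0\le\wt\chi<r$.

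\begin{proof}[Proof of Proposition \ref{prop:abelian}]
{\it Step 1: the lattice.}
The action of $G$ splits $\cR'^\vee$ into line bundles $\cO(D')$, where $D'$ is a $\bQ$-divisor on $Y'$. We define $\cR^\vee$ by replacing each of them by $\cO(g^*D'-sE)$, where $s\in[0,1)$ makes the coefficient of $E$ an integer. On a chart, this is the lift of weight in $[0,r)$.

The group $H^q_E(\cO(\chi))$ over the chart is the part of degree $\chi$ of
\[
H^{q-1}(\bC^c\setminus0,\cO)\otimes\bC[y_{c+1},\dots,y_n]\otimes t^{-1}\bC[t^{-1}].
\]
For $q=1$, all weights here are at least $r$. So if $\wt\chi<r$, the group vanishes unless $q=c$. Since $\wt\omega_\cY=r-\sum a_i\ge0$, we obtain \eqref{eq:H1}, and hence \eqref{eq:step}.

{\it Step 2: condition {\rm(G2)}.}
Put $f_j=x_j^{|\Gamma|}$ for $j>c$. By Step 1, $R\Gamma_E(\cA)$ over the chart is concentrated in degree $c$, where it is free over $\bC[f_{c+1},\dots,f_n]$. Let $O\subset Y\times Y$ be the square of the preimage of the chart, and let $\Sigma\subset O$ be the subset of $E\times E$ defined by the $n-c$ equations $f_j\otimes1=1\otimes f_j$. By the K\"unneth formula, $R\Gamma_\Sigma(O,\cA\boxtimes\cA)$ is concentrated in degree $2c+(n-c)>n$. These sets $\Sigma$ cover $E\times_{Y'}E$, and each contains its intersection with $O$. So Lemmas \ref{lem:support} and \ref{lem:vanish} give (G2).

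{\it Step 3: a local stability function.}
Write $[m]=1+\tau+\dots+\tau^{m-1}$ and put
\[
p(\tau)=\sum_j p_j\tau^j=(\tau-1)\Bigl[r-\sum_i a_i+c-1\Bigr]\prod_{i=1}^c[a_i].
\]
This polynomial has degree $r-1$. For $i\le c$, all the $r-a_i$ coefficients $q_{ij}$ of $p(\tau)/(\tau^{a_i}-1)$ are positive. For $s=\sum_{j=0}^{r-1}s_j\tau^j$ we set
\begin{equation}\label{eq:p}
\langle p,s\rangle:=\sum_{j=0}^{r-1}p_js_j=\sum_{j=0}^{r-1-a_i}q_{ij}(s_{j+a_i}-s_j)\qquad(1\le i\le c).
\end{equation}

By Lemmas \ref{lem:split} and \ref{lem:subcat}, $S\mapsto\overline S:=\Psi_{\cR'}(S)$ is the Morita equivalence from $\cA'$-modules to sheaves with finite support on $\cY'$. On a chart, $\overline S$ is a $\bC[x]\rtimes\Gamma$-module. Let $s(S)=\sum s_j\tau^j$ record the dimensions of its $\mu_r$-weight spaces.

Let $M$ be a simple $\cA$-module supported at a point $y=(y_1,\dots,y_n,0)$ of $E$. It is a direct summand of the fibre of $\cR^\vee$ at $y$. Hence $\overline M$ is a direct summand of
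\[
\bigoplus_{0\le\wt\chi<r}\cO(\chi)|_y .
\]
Each character of $\Gamma$ occurs once in this sum. On the line indexed by $\chi$, the coordinate $x_i$ acts by $y_i$ if $\wt\chi+a_i<r$, and by zero otherwise. Regard the lines of $\overline M$ as vertices and the non-zero maps $x_i$ as arrows. This graph is connected, since $\End_A(M)=\bC$ by (G2).

An $\cA'$-submodule $S\subset M$ corresponds to a set of vertices which no arrow leaves. Take $i\le c$ with $y_i\ne0$; there is at least one such $i$. Then $x_i$ maps the weight $j$ part of $\overline M$ bijectively to the weight $j+a_i$ part for $0\le j<r-a_i$. By \eqref{eq:p}, we have $\langle p,s(S)\rangle\ge0$, with equality if and only if no $x_i$-arrow enters the set from outside. For $i>c$, the operator $x_i$ is zero or bijective on $\overline M$, so no $x_i$-arrow enters. By connectedness,
\begin{equation}\label{eq:positive}
\langle p,s(M)\rangle=0,\qquad\langle p,s(S)\rangle>0\quad\text{for }0\ne S\subsetneq M .
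\end{equation}

{\it Step 4: condition {\rm(G3)}.}
Let $\cV$ be the direct sum of a set of representatives of the finite group $\Pic\cY'/\Pic Y'$. On a chart, $\cV\cong\cO\otimes\bC[\Gamma]^{\oplus m}$ for some $m>0$ depending on the chart. Decompose $\cV|_\cC=\bigoplus_{j\in\bZ/r}\cV_j$ under $\mu_r$. With a suitable numbering, the Koszul resolution of $\cO_\cC$ shows that for $S$ supported in the chart, $\chi(\cV_j\Lotimes\overline S)$ is $m$ times the coefficient of $\tau^j$ in
\[
s(S)\prod_{i=1}^c(1-\tau^{a_i})\in\bQ[\tau]/(\tau^r-1).
\]
This ring is a product of fields. So the annihilator of $\prod(1-\tau^{a_i})$ is the sum of the annihilators of the factors, and $\langle p,-\rangle$ vanishes on each of these by \eqref{eq:p}. Hence there are $c_j\in\bQ$, independent of the chart, such that
\[
\lambda(F):=\sum_jc_j\,\chi(\cY',\cV_j\Lotimes\Psi_{\cR'}(F))
\]
satisfies $\lambda(S)=m\langle p,s(S)\rangle$ for all these $S$.

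By Lemma \ref{lem:numerical}, $\lambda$ is a function on $R(G)$. A simple $\cA$-module supported off $E$ is a simple $\cA'$-module supported off $\cC$, and $\lambda$ vanishes on it. Together with \eqref{eq:positive}, this allows us to apply Lemma \ref{lem:G3}.
\end{proof}

\section{The case $n\le3$}\label{sec:three}
\subsection{Extension across the exceptional divisor}
Let $n\le3$, let $g:Y\to Y'$ be one of the morphisms in Lemma \ref{lem:tower}, and let $\cR'$ be a good lattice on $\cY'$.

We shall compute on a smooth orbifold surface $\cH\subset\cY$. If $n=2$, put $\cH=\cY$. If $n=3$, let $\cH$ be the preimage of a general hyperplane section of $Y$ when $g(E)$ is a point, and of $Y'$ when $g(E)$ is a curve. In each case $E\cap\cH$ is a proper curve. The intersection numbers on $\cH$ satisfy $E^2<0$ and, by \eqref{eq:nef}, $\omega_\cY\cdot E\ge0$.

Let $T$ be a coherent sheaf on $\cY$ supported on $E$, with length $m(T)$ at the generic point of $E$. For $\beta\in\bQ$, put
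\[
d(T)=\int_\cH\ch(T|_\cH)\,e^{-\beta E}=\ch_2(T|_\cH)-\beta\,m(T)E^2 .
\]
Here $\cH$ is general with respect to $T$, and the value is independent of it by deformation invariance. The function $d$ is additive, and $d(T\otimes\cN)=d(T)+m(T)\,\cN\cdot E$ for a line bundle $\cN$.

If $T$ is any coherent sheaf with support of codimension at least two, let $\ell(T)$ be the length of $T|_\cH$, each point being weighted by the inverse of the order of its stabilizer. These numbers have bounded denominators. If such a $T$ is supported on $E$, then $d(T)=\ell(T)$.

\begin{lemma}\label{lem:max}
There are $\beta\in\bQ$ and a reflexive extension $\cR$ of $\cR'|_{\cY\setminus E}$ to $\cY$ with the following properties, where $\cR(*E)=\bigcup_m\cR(mE)$.
\begin{enumerate}
\item[(1)] If $T$ is a quotient of some $\cR^{\oplus l}$ supported on $E$, then $d(T)\ge0$, with equality only if $T|_\cH=0$.
\item[(2)] If $T\neq0$ is a coherent subsheaf of some $(\cR(*E)/\cR)^{\oplus l}$, then $m(T)>0$ and $d(T)<0$.
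\end{enumerate}
\end{lemma}
\begin{proof}
Consider all torsion-free coherent extensions $\cF$ of $\cR'|_{\cY\setminus E}$. Fix a complete flag in $W$. It induces a filtration of $\cF$ with torsion-free quotients $\cF_j$ of rank one. Their reflexive hulls are $\cL_j(k_jE)$, where $k_j\in\bZ$ and the line bundles $\cL_j$ do not depend on $\cF$. Put
\[
e_\beta(\cF)=\sum_j\Bigl(\tfrac12k_j^2E^2+k_j(\cL_j-\beta E)\cdot E-\ell\bigl(\cL_j(k_jE)/\cF_j\bigr)\Bigr).
\]
For two extensions $\cF\subset\cG$, additivity of the Chern character gives
\begin{equation}\label{eq:energy}
e_\beta(\cG)-e_\beta(\cF)=d(\cG/\cF).
\end{equation}

We have $E^2<0$, and $\ell$ is non-negative with discrete values. So $e_\beta$ attains its maximum, and only finitely many vectors $(k_j)$ occur among the maximizers for $0\le\beta\le1$. On this interval, the maximal value is therefore the maximum of finitely many affine functions of $\beta$, with slopes $-E^2\sum k_j$. Choose a rational $\beta\in(0,1)$ at which it is differentiable. Then all maximizers have the same $\sum k_j$. Let $\cR$ be a maximizer. By \eqref{eq:energy}, we may replace it by its reflexive hull.

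Filtering $T$, we reduce both assertions to $l=1$. If $T=\cR/\cF$, then $d(T)\ge0$ by \eqref{eq:energy}. In the case of equality, $\cF$ is a maximizer, so $m(T)=0$ and $\ell(T)=0$. If $T=\cG/\cR\ne0$ with $\cG\subset\cR(*E)$, then $m(T)>0$ because $\cR$ is reflexive. So $\cG$ is not a maximizer, and $d(T)<0$.
\end{proof}

The lemma remains true after enlarging $Z$ when $n=3$, and after restricting to the preimage of an open subset of $Y'$ meeting $g(E)$. Indeed, coherent subsheaves and quotients extend from an open substack, and the curve $E\cap\cH$ lies in this substack for general $\cH$. In particular, we may assume that $\cR$ is locally free.

\begin{proposition}\label{prop:low}
The bundle $\cR$ is a good lattice.
\end{proposition}
\begin{proof}
Let $\cN$ be $\cO_\cY$ or $\omega_\cY$. Over an open subset of $Y'$, the group in \eqref{eq:H1} is $\Hom(\cR\otimes\cN,\cR(*E)/\cR)$. The image $T$ of such a homomorphism satisfies $d(T)\ge d(T\otimes\cN^{-1})\ge0$ by Lemma \ref{lem:max}(1). So $T=0$ by Lemma \ref{lem:max}(2). This proves \eqref{eq:step}, and (G2) follows from Lemma \ref{lem:G2}.

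For (G3), let $\cH_1\subset\cY$ be the preimage of a general hyperplane section of $Y$, and put
\[
\lambda(F)=\int_{\cH_1}\ch(\Psi_\cR(F)|_{\cH_1})\,e^{-\beta E}.
\]
This is independent of the general section, and it is a function on $R(G)$ by Lemma \ref{lem:numerical}. If $M$ is an $\cA$-module, then $\Psi_\cR(M)=\cR\Lotimes_\cA\Psi_\cA(M)$ has finite support, so $\lambda(M)=0$.

Let $M$ be a simple $\cA$-module supported at $y$, and let $0\ne S\subsetneq M$ be an $\cA'$-submodule. Then $y\in E$. Write $\Psi_\cR(M/S)=(\cC_n\to\dots\to\cC_0)$, whose terms are summands of sums of $\cR$. By \eqref{eq:fibre}, this complex is exact off the fibre $g^{-1}(g(y))$. In particular its $H_n$ vanishes, being a torsion subsheaf of $\cC_n$. Away from $y$ we have
\[
H_i(\Psi_\cR(S))\cong H_{i+1}(\cC_\bullet).
\]
So away from $y$, the only homology sheaves of $\Psi_\cR(S)$ are $T_0=H_0(\Psi_\cR(S))$ and, if $n=3$, $T_1=H_2(\cC_\bullet)$.

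The sheaf $T_0$ is a quotient of a sum of copies of $\cR$. If $n=3$, the kernel of $\cC_2\to\cC_1$ is torsion-free and agrees with $\cC_3$ off $E$. Hence $T_1\subset\cC_3(*E)/\cC_3$. There are now two cases.
\begin{itemize}
\item If $n=3$ and $g(E)$ is a point, then $\lambda(S)=d(T_0)-d(T_1)$. By Lemma \ref{lem:max}, this is non-negative, and it vanishes only if $T_1=0$ and $T_0|_{\cH_1}=0$.
\item Otherwise the fibre is a curve. If $n=3$, then $T_1=0$ by Lemma \ref{lem:max}(2). So $\lambda(S)$ is the weighted length of $T_0|_{\cH_1}$.
\end{itemize}
In both cases $\lambda(S)\ge0$. If equality holds, the support of $\Psi_\cR(S)$ lies in a projective fibre and misses a general hyperplane section, so it is finite. Since $\Psi_\cA(S)|_U=\pi_*(\cR^\vee\otimes\Psi_\cR(S))$ and $Z$ is finite, $\Psi_\cA(S)$ then has finite support. Thus Lemma \ref{lem:G3} applies.
\end{proof}

\subsection{Main theorem}
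\begin{theorem}\label{thm:main}
Suppose that $n\le3$ or that $G$ is abelian. A set $\fE$ of exceptional prime divisors over $X$ is the set of exceptional divisors of $Y_\theta$ for an admissible $\theta$ if and only if $a(E;X,B)\le0$ for all $E\in\fE$. In this case $Y_\theta$ can be chosen $\bQ$-factorial.
\end{theorem}
\begin{proof}
The ``only if'' part is Proposition \ref{prop:onlyif}. For the converse, take the sequence of Lemma \ref{lem:tower} and start from the standard lattice. Repeated use of Proposition \ref{prop:abelian} or Proposition \ref{prop:low} gives a good lattice for $(Y_k,B_k)$. Corollary \ref{cor:drop} gives one for $(Y_k,0)$. By Proposition \ref{prop:moduli}, $Y_k\cong Y_\theta$ with $\theta$ admissible.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $n=2$. A model $Y$ is isomorphic to the scheme $\Mbar_\theta$ for some $\theta$ if and only if it is dominated by the maximal resolution. If such a $Y$ is smooth, $\theta$ can be chosen generic.
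\end{theorem}
\begin{proof}
If $Y\cong\Mbar_\theta$, then $Y$ is dominated by $\cM_{\theta'}$ for a generic $\theta'$ close to $\theta$. The latter is dominated by the maximal resolution \cite[Proposition 4.2]{I}.

Conversely, let $Y$ be dominated by the maximal resolution. A model of dimension two is determined by its exceptional curves. So the preceding proof gives a good lattice for $(Y,0)$, and $Y\cong Y_\theta$. By Lemma \ref{lem:split}, the category of $\cA$-modules supported at a point $y$ is equivalent to that of $\bC[x_1,x_2]\rtimes H_y$-modules of finite length supported at the origin. Here the stabilizer $H_y\subset\GL(2,\bC)$ is small. We show that $\Mbar_\theta=Y_\theta$ in three steps.

{\it Step 1: every $\theta$-semistable $G$-constellation $F$ is an $\cA$-module.}
Let $F'$ be the direct sum of the stable factors of $F$ which are not $\cA$-modules. By (G3), $F'$ has no non-zero map to a simple $\cA$-module. Hence $H_0(\Psi_\cA(F'))=0$. Also $H_2(\Psi_\cA(F'))=0$, as it is a torsion subsheaf of a torsion-free sheaf. Thus $\Psi_\cA(F')=T[1]$ for a sheaf $T$ with proper support.

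For a line bundle $L$, the function $\chi(\Psi_\cA(-)\otimes L)-\dim(-)$ on $R(G)$ vanishes on $\cA$-modules. So it vanishes on $\bC[G]$, and therefore on $F'$. For $L$ sufficiently ample, we obtain $\dim F'=-\chi(T\otimes L)\le0$. The claim follows from Lemma \ref{lem:subcat}.

{\it Step 2: $\Mbar_\theta=Y_\theta$ as sets.}
Write $F=\bigoplus F_y$ according to supports, and let $M$ be a simple $\cA$-module at $y$. The Euler form of $A$ depends only on classes in $R(G)$. Comparing $F$ with a general free orbit, we get $\chi_\cA(M,F_y)=\chi_A(M,F)=0$. By the Koszul resolution, the product of $\det(1-h)$ and the $H_y$-character of $F_y$ vanishes identically. Since $H_y$ is small, $F_y$ corresponds to a multiple of the regular representation of $H_y$.

Each copy of that representation contributes $\operatorname{rank}\cR=|G|$ to $\dim F$. So $F$ is supported at a single point $y$, which determines its stable factors. The isomorphism $Y\cong Y_\theta$ sends $y$ to a module supported at $y$, and the claim follows.

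{\it Step 3: $\Mbar_\theta$ is reduced.}
By Luna's slice theorem, the complete local ring at a semisimple $\cA$-module is the invariant part of its miniversal deformation ring under its automorphism group. This depends only on the category of modules supported at $y$. So it suffices to show that $\Mbar_0$ is reduced for a small group $H\subset\GL(2,\bC)$.

Its coordinate ring is generated by the functions $\tr(sh)$, with $s\in\bC[x_1,x_2]$ and $h\in H$. For a linear form $x$, we have $[x,sh]=(x-h(x))sh$. If $h\ne1$, then $1-h$ is invertible, so $\tr(sh)=s(0)\tr(h)=0$. The ring is therefore generated by the functions $\tr(s)=|H|\tr(se)$ with $s$ invariant, where $e=|H|^{-1}\sum h$. As $e$ has rank one, $s\mapsto\tr(se)$ is a ring homomorphism from $\bC[x_1,x_2]^H$. It is surjective, and evaluation on free orbits shows that it is injective. So the ring is reduced.

Finally, if $Y$ is smooth, then $\cA=\sEnd(\cR^\vee)$ and every $\cA$-module of dimension $|G|$ is simple. By Step 1 and (G3), $\theta$ is generic.
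\end{proof}

\section{Counterexamples}\label{sec:counter}
For diagonal $G$, we use the description of $Y_\theta$ due to Craw, Maclagan and Thomas \cite[\S6]{CMT}. The McKay quiver has vertex set $G^\vee$, with one arrow from each vertex for each coordinate. A {\it $\theta$-flow} is a non-negative real function on the arrows whose net inflow at each vertex is given by $\theta$. (The sign convention is immaterial, since $\theta$ will be arbitrary.) The {\it type} of a flow is the vector in $\bR^n$ of its totals on the $n$ kinds of arrows. The types of the $\theta$-flows form a polyhedron $P_\theta$, and the fan of the normalization of $Y_\theta$ is the inner normal fan of $P_\theta$.

For $u\in\bR^n_{\ge0}$, the {\it $u$-cost} of a flow is the pairing of $u$ with its type. A $\theta$-flow of least $u$-cost is called {\it $u$-optimal}. We denote the standard basis of $\bZ^n$ by $e_1,\dots,e_n$.

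\subsection{A maximal model in dimension three}
\begin{proposition}\label{prop:three}
Let $G\subset\GL(3,\bC)$ be the small group of order $18$ generated by $\frac13(1,1,0)$ and $\frac16(1,0,1)$. Some maximal model of $X$ is not the normalization of any $Y_\theta$.
\end{proposition}
\begin{proof}
The exceptional divisors of non-positive discrepancy correspond to
\[
w=\tfrac13(1,1,0),\quad v=\tfrac16(3,2,1),\quad\tfrac16(1,0,1),\quad\tfrac13(0,1,2),\quad\tfrac13(0,2,1).
\]
Star subdivisions in this order give a maximal model. Its fan contains the cone $\langle w,e_3\rangle$ and the ray through $v$. Suppose that this is the normal fan of $P_\theta$.

The vertex set of the quiver is $\bZ/3\times\bZ/6$, and the arrows $x,y,z$ add $(1,1)$, $(1,0)$ and $(0,1)$. We call $\{i\}\times\bZ/6$ the $i$-th layer. Let $f$ be a flow which is both $w$-optimal and $e_3$-optimal. It uses no $z$-arrow, since $z$ can be replaced by the path $xy^2$. Moreover, for some $i$ it uses no arrow from layer $i$ to layer $i+1$. Otherwise we could decrease $f$ slightly on one such arrow for each $i$ and restore the balance by $z$-arrows, which would lower the $w$-cost. Consequently no vertex of layer $i$ has positive net outflow, and no vertex of layer $i+1$ has positive net inflow.

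Let $f'$ be a $v$-optimal flow. It contains no directed cycle. So it is a sum of directed paths from vertices of positive net outflow to vertices of positive net inflow. A path which passes from layer $i$ to layer $i+1$ must enter layer $i$ earlier and leave layer $i+1$ later. Its monomial is then divisible by $x^ay^{3-a}$ for some $a$. Replacing this factor by $z^a$ keeps the end points and lowers the $v$-cost of the path by $1$, which is impossible.

Hence $f'$ also uses no arrow from layer $i$ to layer $i+1$. The total flows between the other consecutive layers are then determined by $\theta$, so $f'$ has the same $w$-cost as $f$. Thus the facet of $P_\theta$ on which $v$ is minimal lies in the face on which $w$ is minimal. This is a contradiction, as $v$ and $w$ are not proportional.
\end{proof}

\subsection{A non-abelian group in dimension four}
Let $N\cong(\bZ/6)^2$ be the subgroup of $\SL(4,\bC)$ generated by
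\[
v=\tfrac16(3,2,1,0),\qquad w=\tfrac16(2,3,0,1).
\]

\begin{lemma}\label{lem:cone}
For the group $N$, the cone $\langle v,w,e_3,e_4\rangle$ does not belong to the normal fan of any $P_\theta$.
\end{lemma}
\begin{proof}
The arrows $x,y,z,t$ add $(3,2)$, $(2,3)$, $(1,0)$ and $(0,1)$ to a vertex $(i,j)\in(\bZ/6)^2$. For a flow, let $c_j$ be the amount crossing the line between the rows $j-1$ and $j$. The $w$-cost is $\frac16\sum c_j$, and the differences between the $c_j$ are determined by $\theta$. Using only $z$ and $t$, we can construct a $\theta$-flow with $\min c_j=0$. So there is a line which no $w$-optimal flow crosses. The same holds for $v$ and the columns. Translate the labels and represent vertices by $\{0,\dots,5\}^2$. We may then assume that $w$-optimal flows do not wrap around in $j$, and that $v$-optimal flows do not wrap around in $i$.

Suppose the cone belongs to the fan. Let $f$ be a flow whose type is the corresponding vertex of $P_\theta$. Let $f'$ be a flow whose type is another point of the edge dual to $\langle w,e_3,e_4\rangle$. The type of $f'-f$ is a positive multiple of $(3,-2,0,0)$. Both flows are optimal for $e_3$ and $e_4$, and $x,y$ generate $(\bZ/6)^2$, so they use only $x$ and $y$. Thus $f'-f$ is a real circulation on the graph of $x$- and $y$-arrows which do not wrap around in $j$.

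This graph consists of six squares $Q_i=\{(i,0),(i+3,2),(i+2,3),(i+5,5)\}$, joined cyclically by the links
\[
Q_i\ni(i+3,2)\xrightarrow{\ x\ }(i,4)\xleftarrow{\ y\ }(i-2,1)\xrightarrow{\ x\ }(i+1,3)\in Q_{i-1}.
\]
A circulation carries the same amount $s$ from left to right along every link, and its type is $6s(3,-2,0,0)$. So $s>0$, and $f'-f=-s$ on the $y$-arrows of all six links. Two of these arrows wrap around in $i$, and $f$ vanishes on them. Then $f'$ is negative there, a contradiction.
\end{proof}

The involution $\iota(x,y,z,t)=(y,x,t,z)$ exchanges $v$ and $w$. So $G=\langle N,\iota\rangle$ is a subgroup of $\SL(4,\bC)$ of order $72$. The crepant divisors $E_v$ and $E_w$ over $X_N=\bC^4/N$ lie over a single crepant divisor $E$ over $X=\bC^4/G$.

\begin{proposition}\label{prop:four}
There is no $\theta$ such that $E$ is the only exceptional divisor of the normalization of $Y_\theta$. The same holds for $E\times\bC^{n-4}$, where $G$ acts trivially on $\bC^{n-4}$.
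\end{proposition}
\begin{proof}
The extra coordinates act by scalars on the birational component, which is therefore multiplied by $\bC^{n-4}$. So let $n=4$ and suppose that such a $\theta$ exists. Since $X$ is $\bQ$-factorial, $-E$ is ample on the normalization of $Y_\theta$. Let $\widetilde Y$ be the normalization of $Y_\theta$ in $\bC(X_N)$. Its exceptional divisors over $X_N$ are $E_v$ and $E_w$, and $-E_v-E_w$ is ample. Hence $\widetilde Y$ is the toric variety of the polyhedron
\[
\{m\in\bR^4_{\ge0}\mid\langle v,m\rangle\ge1,\ \langle w,m\rangle\ge1\}.
\]
The normal cone at the vertex $(\frac65,\frac65,0,0)$ is $\langle v,w,e_3,e_4\rangle$. Put $\theta_N=\theta\circ\operatorname{Ind}_N^G$. By Lemma \ref{lem:cone}, it suffices to show that $\widetilde Y$ is the normalization of $Y_{\theta_N}$.

Take $l$ sufficiently divisible. Evaluating the semi-invariants of weight $l\theta_N$ at the generic free $N$-orbit gives a fractional ideal $J_N$ on $X_N$, whose blow-up is $Y_{\theta_N}$. The semi-invariants of weight $l\theta$, pulled back by induction, generate a fractional ideal $J\subset J_N$, whose normalized blow-up is $\widetilde Y$.

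Let $X_N^\circ\subset X_N$ be the set of points not fixed by $\iota$. If an $N$-constellation $F$ is supported over a point of $X_N^\circ$, the two summands of $\operatorname{Ind}F=F\oplus\iota F$ have disjoint supports. So every submodule of $\operatorname{Ind}F$ is induced, and $F$ is $\theta_N$-semistable if and only if $\operatorname{Ind}F$ is $\theta$-semistable. Therefore $J$ and $J_N$ generate the same sheaf on $Y_{\theta_N}$ over $X_N^\circ$, and they have the same integral closure on $X_N^\circ$.

The generic point of every prime divisor of $\widetilde Y$ lies over $X_N^\circ$. Indeed, $X_N\to X$ is \'etale in codimension one, and the centres of $E_v$ and $E_w$ are two distinct curves exchanged by $\iota$. Since $J\cO_{\widetilde Y}$ is invertible and $\widetilde Y$ is normal, it follows that $J_N\cO_{\widetilde Y}=J\cO_{\widetilde Y}$. So $J_N$ is integral over $J$, and the two ideals have the same normalized blow-up.
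\end{proof}

\begin{remark}
Two questions are left open here. The model in Proposition \ref{prop:three} is singular, and we do not know a smooth example of this kind in dimension three. Proposition \ref{prop:four} concerns a single divisor, and we do not know whether some maximal model is of the form $Y_\theta$ for every non-abelian group in dimension $n\ge4$.
\end{remark}

\end{document}
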